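# The homology degrees of truncated Quillen complexes of $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A_{\ge2}(P)$ be the poset of elementary abelian subgroups of rank at least two in a finite $p$-group $P$. Fumagalli and Shareshian determined its homotopy type for odd $p$ by counting subgroups. We obtain such a count for $p=2$. We then answer negatively their question whether every finite set occurs as the set of nonzero homology degrees: $\{0,1,2\}$ occurs for no prime. More precisely, we determine for each prime exactly which sets containing $0$ occur. In contrast, for each $p\ge5$ every finite set occurs after a translation.

## 1. Introduction

All groups are finite, and posets are identified with their order complexes. For a $p$-group $P\neq 1$ put
$$b_P(t)=\sum_{n\ge0}\operatorname{rank}\widetilde H_{n-1}(\mathcal A_{\ge2}(P))\,t^n,\qquad I(P)=\{i\ge0:\widetilde H_i(\mathcal A_{\ge2}(P))\ne0\}.$$
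Thus $b_P=1$ when the poset is empty. A set is *$p$-realizable* if it equals $I(P)$ for some $p$-group $P$.

### Previous results

Bouc and Thévenaz [BT] proved that $\mathcal A_{\ge2}(P)$ has the homotopy type of a wedge of spheres, so $b_P$ determines its homotopy type. On the evidence of computations for $p=2,3$, they asked whether $I(P)$ has at most one element for odd $p$, and at most two consecutive elements for $p=2$. This holds if $P'$ is cyclic (Bornand [Bo]), or if $p$ is odd and $P'\cong C_p^2$ (Xu [X]).

The strongest general results I know are due to Fumagalli and Shareshian. For odd $p$, let $\mathcal E(P)$ be the set of extraspecial subgroups $X$ of exponent $p$ with $\Omega_1(C_P(X))=Z(X)$.

**Theorem FS** [FS]. *If $p$ is odd and $P$ is noncyclic, then $b_P=\sum_n a_np^{n^2}t^n$, where $a_n$ is the number of members of $\mathcal E(P)$ of order $p^{2n+1}$.*

They realize $\{i,i+k\}$ for $p>2k+3$. For large $p$, they also realize all sets built from sets of size at most two by the operation $(I,J)\mapsto 1+I+J$. They ask whether every finite set is realizable, and whether the restriction to large primes can be removed. The rank bound of Glauberman and Mazza [GM] gives one restriction: if $p$ is odd and $0\in I(P)$, then $\max I(P)\le p-2$.

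### New results

Let $P$ be a $2$-group and fix a central subgroup $Z=\langle z\rangle$ of order $2$. For $Z\le X\le P$, define $X^\circ$ by $X^\circ/Z=\Omega_1(Z(X/Z))$. Call $X$ *closed* if
$$X=\{g\in P:[g,X^\circ]\le Z\}.$$
Say that $X$ has *type* $(n,R)$ if it is a central product over $Z$ of $n\ge0$ copies of $D_8$ and a group $R$ in the table below. Subscripts are group orders, and $s\ge2$ is a power of $2$.

| $R$ | weight $w(n,R)$ |
|---|---|
| $C_2$ | $2^{n(n-1)}t^n$ |
| cyclic of order $\ge4$ | $2^{n^2}t^n$ |
| $Q_8$ | $2^{n(n+1)}t^n$ |
| $D_{8s}$ | $2^{n^2}(s-1)t^{n+1}$ |
| $Q_{8s}$ | $-2^{n^2}(s-1)t^n$ |
| $SD_{8s}$ | $2^{n^2}\big((\frac s2-1)t-\frac s2\big)t^n$ |

The first theorem completes Theorem FS to all primes.

**Theorem A.** *For a $2$-group $P\ne1$, we have $b_P=\sum_{n,R}a_{n,R}\,w(n,R)$, where $a_{n,R}$ is the number of closed subgroups of type $(n,R)$.*

**Theorem B.** *For odd $p$, the $p$-realizable sets containing $0$ are exactly $\{0\}$ and the sets $\{0,k\}$ with $1\le k\le (p-3)/2$. For $p=2$, they are exactly $\{0\}$ and $\{0,1\}$.*

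Hence both questions of [FS] have negative answers.

**Theorem C.** *Let $p\ge5$. A set $\{i_0<\dots<i_k\}$ of nonnegative integers is $p$-realizable if*
$$\sum_{j=1}^k\Big\lceil\frac{2(i_j-i_{j-1})}{p-3}\Big\rceil\le i_0+1.$$

So every sufficiently large translate of any finite set is $p$-realizable. Theorems B and C also show that *a three-element set is realizable for some prime if and only if it does not contain $0$*. The only three-element sets obtained in [FS] are arithmetic progressions.

**Theorem D.** *For each $k\ge1$ there is a $2$-group $P$ with $I(P)\supseteq\{4k-1+3j:0\le j\le k\}$, and a $3$-group $P$ with $I(P)\supseteq\{3k-1+5j:0\le j\le k\}$.*

By Theorems C and D, $|I(P)|$ is unbounded for every fixed prime. The question of Bouc and Thévenaz therefore has a negative answer for every prime; the counterexamples in [FS] require $p\ge7$. We do not classify all realizable sets that avoid $0$.

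## 2. Preliminaries

We use the following standard facts about $p$-groups [H, Chapter III, §§7, 10, 13, 14]. The last two are due to Suzuki and Blackburn [Bl].

**(F1)** If $X\le P$ is extraspecial, then $\{g\in P:[g,X]\le Z(X)\}=XC_P(X)$.

**(F2)** If $G$ has class less than $p$, then $\Omega_1(G)$ has exponent at most $p$. If moreover $G'$ has exponent at most $p$, then $g\mapsto g^p$ is a homomorphism. The first conclusion also holds if $p$ is odd and $G'$ is cyclic.

**(F3)** For odd $p$, each noncyclic normal subgroup of $P$ contains a subgroup $C_p^2$ that is normal in $P$. The nontrivial $2$-groups with no normal $C_2^2$ are exactly the groups $R$ in the table.

**(F4)** A $p$-group with an element whose centralizer has order $p^2$ has maximal class. Let $G$ have maximal class. If $|G|=p^{p+1}$, then $G$ does not have exponent $p$. If $|G|>p^{p+1}$, then $G'$ does not have exponent $p$.

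**(F5)** Let $p$ be odd, and let $G$ have maximal class and order $p^n\ge p^5$. Put $G_i=\gamma_i(G)$ for $i\ge2$, and $G_1=C_G(G_2/G_4)$. Then $G_1=C_G(G_i/G_{i+2})$ for $1\le i\le n-3$, and $[G_i,G_j]\le G_{i+j+1}Z(G)$ for $i,j\ge1$. If $G_1\ne C_G(G_{n-2})$, then $n$ is even, $n\le p+1$, and $G_2$ has exponent $p$.

Suppose $p$ is odd and $X\in\mathcal E(P)$. Then $C_P(X)$ is cyclic and $Z(X)=\Omega_1(Z(P))$. By (F1),
$$X\text{ contains every element }g\text{ of order }p\text{ with }[g,X]\le Z(X).\tag{1}$$
In particular, $X$ contains every normal subgroup $C_p^2$ of $P$.

The following recursion is the idea behind [BT].

**Lemma 2.1.** *Let $Z<W$ be normal subgroups of $P$ with $|Z|=p$ and $W\cong C_p^2$. Let $\mathcal F$ be the set of subgroups $F\cong C_p^2$ with $Z<F$ and $[F,W]\ne1$. Put $P_F=C_P(FW)$. Then $b_P=t\sum_{F\in\mathcal F}b_{P_F}$.*

*Proof.* The map $A\mapsto AZ$ retracts $\mathcal A_{\ge2}(P)$ onto the homotopy equivalent subposet $\mathcal A_{>Z}(P)$ of members containing $Z$. The inequalities
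$$A\ge C_A(W)\le C_A(W)W\ge W$$
contract $\mathcal A_{>Z}(P)\setminus\mathcal F$. Each $F\in\mathcal F$ is minimal, and $A\mapsto C_A(W)$ identifies its link with $\mathcal A_{>Z}(P_F)$. So $\mathcal A_{>Z}(P)$ is homotopy equivalent to the wedge of the suspensions of these links. ∎

## 3. Proof of Theorem A

If $X$ has type $(n,R)$, then $X^\circ$ has type $(n,R^\circ)$. Here $R^\circ=R$ for $R=C_2$ or $Q_8$, and $R^\circ\cong C_4$ otherwise. Write $|R^\circ|=2^{1+\epsilon}$. The table gives
$$w(n,R)=2^{2n-2+\epsilon}\,t\,w(n-1,R).\tag{2}$$

**Lemma 3.1.** *A subgroup $X\ge Z$ has a type if and only if $Z(X^\circ)$ is cyclic. The type is unique.*

*Proof.* Necessity follows from the description of $X^\circ$ above.

Conversely, let $Z(X^\circ)$ be cyclic. If $X$ has no normal four-group, apply (F3). Otherwise it has one, $W$, containing $Z$. Then $W\le X^\circ$, and some $g\in X^\circ$ does not centralize $W$. We have $D=\langle g,W\rangle\cong D_8$. By (F1), $X=DX_1$ with $X_1=C_X(D)$. Since $Z(X_1^\circ)=Z(X^\circ)$, induction applies to $X_1$.

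For uniqueness, note that $R$ is cyclic of order at least $4$ exactly when $|Z(X)|>2$, and then $R=Z(X)$. In the last three rows of the table, the class of $X$ is at least $3$ and determines $|R|$. In the other rows the class is at most $2$. It remains to consider
$$\#\{g\in X:g^2=1\}-\#\{g\in X:g^2=z\}.$$
This number doubles with each factor $D_8$. It is therefore positive for $R=C_2,D_{8s}$, zero for $R=SD_{8s}$, and negative for $R=Q_8,Q_{8s}$. Thus $X$ determines $R$, and its order determines $n$. ∎

We prove Theorem A by induction on $|P|$.

*Suppose $P$ has no normal four-group.* If $P$ is cyclic or $Q_8$, then $P$ is the only closed subgroup, and both sides equal $1$.

Otherwise $|P|=8s$ with $s\ge2$, and $P/Z$ is dihedral. The closed subgroups are $P$ and the preimages of the $s$ four-groups of $P/Z$. Each such preimage is $D_8$, of weight $t$, or $Q_8$, of weight $1$.

For $P=D_{8s},Q_{8s},SD_{8s}$, the number of these preimages isomorphic to $D_8$ is $s,0,s/2$, respectively. The poset $\mathcal A_{\ge2}(P)$ consists of $2s,0,s$ isolated points, so $b_P=(2s-1)t,\ 1,\ (s-1)t$. This agrees with the formula.

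*Suppose $P$ has a normal four-group.* Choose one, $W$, containing $Z$, and use the notation of Lemma 2.1.

Let $X$ be closed of type $(n,R)$. Since $W/Z$ is central in $P/Z$, we have $W\le X$, hence $W\le X^\circ$. Also $n\ge1$ by (F3). Squaring is a quadratic form on $X^\circ/Z$, a space of dimension $2n+\epsilon$. The generator $u$ of $W/Z$ is singular. It is not in the radical of the commutator form, because $Z(X^\circ)$ is cyclic. For each $v\not\perp u$, exactly one of $v$ and $v+u$ is singular. Hence $X^\circ$ contains exactly $2^{2n-2+\epsilon}$ members of $\mathcal F$.

Now fix $F\in\mathcal F$, and put $D=FW\cong D_8$. By (F1), the subgroups $X$ with $D\le X^\circ$ correspond bijectively to the subgroups $Z\le X_1\le P_F$, via $X=DX_1$. We have $X^\circ=DX_1^\circ$ and
$$\{g\in P:[g,X^\circ]\le Z\}=D\,\{g\in P_F:[g,X_1^\circ]\le Z\}.$$
Using Lemma 3.1, we see that $X$ is closed of type $(n,R)$ if and only if $X_1$ is closed in $P_F$ of type $(n-1,R)$.

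Counting pairs $(X,F)$ gives
$$2^{2n-2+\epsilon}a_{n,R}(P)=\sum_Fa_{n-1,R}(P_F).$$
Together with (2), Lemma 2.1 and induction, this proves Theorem A. ∎

Write $E_n$ for the central product of $n$ copies of $D_8$.

**Corollary 3.2.** *Let $n\ge1$. If $n-1\in I(P)$, then $P$ contains a copy of $E_n$. Conversely, if $P$ contains $E\cong E_n$ with $C_P(E)\cong C_4$, then $n-1\in I(P)$.*

*Proof.* The first statement follows from the table.

For the second, $EC_P(E)$ is closed of type $(n,C_4)$. We show by induction that such a closed subgroup forces $t^n$ to occur in $b_P$. If $P$ has no normal four-group, then $P\cong C_4$ and $n=0$. Otherwise some $P_F$ has a closed subgroup of type $(n-1,C_4)$, and all terms in Lemma 2.1 have nonnegative coefficients. ∎

**Proof of Theorem B for $p=2$.** Suppose $P$ has a normal subgroup $U\cong C_2^3$. Choose $Z<W<U$ normal in $P$. For each $F\in\mathcal F$, the subgroup $C_U(F)\le P_F$ has order at least $4$. So $b_{P_F}(0)=0$, and Lemma 2.1 gives $0\notin I(P)$.

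If there is no such $U$, MacWilliams' theorem [M] says that every subgroup of $P$ is generated by four elements. Corollary 3.2 then gives $I(P)\subseteq\{0,1\}$.

Finally, $b_{D_8}=t$. The central product $D_8\circ SD_{16}$ has three closed subgroups, of types $(1,SD_{16})$, $(1,Q_8)$ and $(2,C_2)$. Its polynomial is therefore $2t+4t^2$. ∎

## 4. A vanishing lemma

In Sections 4–6, $p$ is odd. Sums marked "cyc" run over the cyclic permutations of $(i,j,l)$.

**Lemma 4.1.** *Let $q\ge2$ and $0\le h<p$, with $h+q$ odd. Let $\alpha_{ij}\in\mathbb F_p$, for $i,j\ge0$ and $i+j\le h$, satisfy:*

- **(L1)** *$\alpha_{ij}=-\alpha_{ji}$, and $\alpha_{ij}=\alpha_{i+1,j}+\alpha_{i,j+1}$ if $i+j<h$;*
- **(L2)** *$\sum_{\rm cyc}\alpha_{ij}\alpha_{i+j+q,\,l}=0$ if $i+j+l\le h-q$;*
- **(L3)** *$\sum_{\rm cyc}(-1)^l\alpha_{ij}=0$ if $i+j+l=h$;*
- **(L4)** *$\alpha_{ij}=0$ if $i,j<q$.*

*Then all $\alpha_{ij}$ vanish.*

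*Proof.* Suppose not, and let $e$ be the least value of $i+j$ with $\alpha_{ij}\ne0$. By (L1), $\alpha_{i,e-i}=(-1)^i\alpha_{0e}\ne0$ for $0\le i\le e$. So (L4) gives $e\ge2q-1$.

For $e\le d\le h$, define the nonzero polynomial
$$T_d=\sum_{i+j+l=d}(-1)^l\alpha_{ij}\frac{t_1^it_2^jt_3^l}{i!\,j!\,l!}.$$
We have $\partial_3T_d=-T_{d-1}$ for $d>e$, and $(\partial_1+\partial_2+\partial_3)T_d=0$ by (L1). Since $d<p$, it follows that $T_d$ is a binary form in any two of
$$a=t_1-t_2,\qquad b=t_2-t_3,\qquad c=t_3-t_1.$$
Such a form is divisible by $a^r$ if its degree in $t_3$ is at most $d-r$, and likewise cyclically. In particular, $a^e\mid T_d$.

Call $d$ *short* if $\alpha_{ij}=0$ whenever $i\ge e+q$ and $i+j\le d$. For short $d$, the degree of $T_d$ in each of $t_1,t_2$ is at most $e+q-1$. Hence
$$a^e(bc)^r\mid T_d,\qquad\text{where } r=\max(0,d-e-q+1).\tag{3}$$
Comparing degrees gives $r\le q-1$, so $d\le e+2q-2<2e$.

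Let $\sigma$ permute $t_1,t_2,t_3$ cyclically.

**Claim.** *If $d$ is short and $T_d+\sigma T_d+\sigma^2T_d=0$, then $e=2q-1$ and $d=3q-2$.*

We use the Wronskian argument familiar from the Mason–Stothers theorem. Up to sign, any two of the three binary forms have the same Jacobian $J$.

If $J=0$, the three forms are proportional, since $0<d<p$. Then $(abc)^e\mid T_d$, contradicting $d<2e$. So $J\ne0$, and (3) shows that $(abc)^{e+r-1}\mid J$. Therefore
$$3(e+r-1)\le2d-2\le2(e+q+r-2).$$
This gives $e+r\le2q-1$. Hence $e=2q-1$, $r=0$, and both inequalities are equalities. The Claim follows.

If $h$ were short, (L3) and the Claim would give $h+q=4q-2$, which is even. So there is a least $f\le h$ that is not short, and $f\ge e+q$. By (L1), there is $\kappa\ne0$ with
$$\alpha_{f-l,l}=(-1)^l\kappa\qquad(0\le l\le f-e-q).$$
Thus (L2) for $i+j+l=f-q$ says that the cyclic sum of $T_{f-q}$ vanishes. By the Claim, $e=2q-1$ and $f=4q-2$. In particular, $p>4q-2$.

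*Case $q\ge3$.* Since $4q-3$ is short, (3) shows that $T_{4q-3}$ is a nonzero scalar multiple of $a^{2q-1}(bc)^{q-1}$. So $T=T_{3q-2}$ is a nonzero scalar multiple of
$$(t_1-t_2)^{2q-1}\,\partial_3^{\,q-1}\big[(t_3-t_1)^{q-1}(t_3-t_2)^{q-1}\big].$$
Up to a nonzero scalar, the coefficient of $t_3^{q-3}$ in $T$ is
$$(t_1-t_2)^{2q-1}\Big[\tbinom{q-1}2(t_1^2+t_2^2)+(q-1)^2t_1t_2\Big].$$
In this polynomial, the coefficient of $t_1^qt_2^{q+1}$ is
$$(-1)^q\binom{2q-1}q\frac{(q-1)(2q-1)}{q+1}\ne0.$$
But $T$ has degree $q-1$ in $t_3$, so $t_1^qt_2^{q+1}t_3^{q-3}$ occurs in neither $\sigma T$ nor $\sigma^2T$. This contradicts the vanishing of the cyclic sum.

*Case $q=2$.* Here $e=3$ and $f=6$. As $h$ is odd, $h\ge7$ and $p\ge11$. Put $\mu_j=\alpha_{0j}$. By (L1),
$$\alpha_{ij}=\sum_m(-1)^m\binom im\mu_{j+m}.$$
Scale so that $\mu_3=1$. We have $\mu_0=\mu_1=\mu_2=0$, and $\mu_5=0$ because $5$ is short. The equations $\alpha_{22}=\alpha_{33}=0$ give $\mu_4=2$ and $\mu_6=-5$. Then (L2) for $(0,2,3)$ reads $4\mu_7+10=0$.

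If $h=7$, then (L3) for $(0,2,5)$ gives $0=\alpha_{25}=15/2$, a contradiction.

If $h>7$, then $\alpha_{44}=0$ gives $\mu_8=18$. Now (L2) for $(0,1,5)$ gives $0=\alpha_{15}\alpha_{80}=-90$, again a contradiction. ∎

## 5. Groups of maximal class

**Proposition 5.1.** *Let $G$ have maximal class, and let $Y\in\mathcal E(G)$ have order at least $p^5$. Then $Y=G_1$ and $|Y|\le p^p$.*

*Proof.* Write $|G|=p^{N+2}$. Then $Z=Z(G)=G_{N+1}$. By (F3), the unique normal subgroup $G_N$ of order $p^2$ is elementary abelian. So $G_N\le Y$ by (1), and $Y\not\le M:=C_G(G_N)$.

By (F5), an element outside $G_1\cup M$ acts nontrivially on every $G_i/G_{i+2}$ with $1\le i\le N$. Its centralizer therefore has order $p^2$, so it is not in $Y$. Hence $Y\subseteq G_1\cup M$, which forces $Y\le G_1\ne M$. By (F5), $N$ is even, $N\le p-1$, and $G_2$ has exponent $p$. It remains to prove $Y=G_1$.

Choose $s\notin G_1\cup M$ and $s_1\in G_1\setminus G_2$, and put $s_{i+1}=[s_i,s]$. Then $G_i=\langle s_i\rangle G_{i+1}$. For $i+j=N$ we have $[s_i,s_j]\in Z$, so the Hall–Witt identity gives $[s_{i+1},s_j][s_i,s_{j+1}]=1$. With $z=[s_N,s_1]\ne1$, it follows that
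$$[s_{N-l},s_{l+1}]=z^{(-1)^l}\qquad(0\le l<N).\tag{4}$$
In particular, $Z(G_1)=Z$.

If $G_1'\le Z$, then $G_1=YC_{G_1}(Y)$ by (F1). The second factor is cyclic, hence central in $G_1$. So $G_1=Y$.

Suppose instead that $G_1'\not\le Z$. Let $q$ be the largest integer such that
$$[G_i,G_j]\le G_{i+j+q-1}Z\quad\text{for all }i,j\ge1.$$
By (F5) and the equality $G_1'=[G_1,G_2]$, we have $2\le q\le N-2$. Put $h=N-1-q$. As usual in the theory of maximal class, define structure constants by
$$[s_{i+1},s_{j+1}]\equiv s_{i+j+q+1}^{\alpha_{ij}}\pmod{G_{i+j+q+2}}\qquad(i,j\ge0,\ i+j\le h).$$
They are not all zero, by the maximality of $q$. We verify the hypotheses of Lemma 4.1.

Give $s$ weight $1$ and $s_{i+1}$ weight $i+q$. This defines a filtration of $G/Z$ in which weights add under commutation. Antisymmetry and the Jacobi identity in the associated graded Lie algebra give (L1) and (L2).

For $i+j+l=h$, equation (4) gives
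$$[s_{i+1},s_{j+1},s_{l+1}]=z^{(-1)^l\alpha_{ij}}.$$
The Hall–Witt identity in $G$ now gives (L3).

Finally, $U=G_{N+1-q}$ has exponent $p$ and satisfies $[U,G_1]\le Z$. So $U\le Y$ by (1). Since $Y$ is extraspecial, $|Y:C_Y(U)|=|U:Z|=p^q$. As $G_{q+1}$ centralizes $U$ and has index $p^q$ in $G_1$, we get $YG_{q+1}=G_1$. Thus $Y$ meets $G_i\setminus G_{i+1}$ for each $1\le i\le q$. Elements of $Y$ commute modulo $Z$, which gives (L4).

This contradicts Lemma 4.1. ∎

## 6. Reduction to maximal class

We first record that
$$\text{if }U=\Omega_1(U)<\Omega_1(G),\text{ then }N_G(U)\setminus U\text{ contains an element of order }p.\tag{5}$$
Otherwise $U=\Omega_1(N_G(U))$ is characteristic in $N_G(U)$. This forces $N_G(U)=G$ and $U=\Omega_1(G)$.

The next lemma is a variant of Alperin's theorem on centralizers of abelian normal subgroups [A].

**Lemma 6.1.** *Let $G\trianglelefteq P$, and let $R$ be maximal among the normal subgroups of $P$ of exponent $p$ contained in $G$. If $R\le Z_{p-2}(G)$, then $R=\Omega_1(G)$.*

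*Proof.* Otherwise there are normal subgroups $R\le L<L^*\le G$ of $P$ with $|L^*:L|=p$ and $\Omega_1(L)=R$, and an element $u\in L^*\setminus L$ of order $p$.

By (F2), $U=\langle u\rangle R$ has exponent $p$. It is therefore not normal in $P$, so $U\ne\Omega_1(L^*)$. By (5), there is $u'\in N_{L^*}(U)\setminus U$ of order $p$.

The group $K=\langle u'\rangle U$ has $|K:R|=p^2$, so its class is less than $p$. By (F2) it has exponent $p$. But $K\cap L>R$, a contradiction. ∎

**Proposition 6.2.** *Suppose $\mathcal E(P)$ has a member of order $p^3$. Then all its members of order at least $p^5$ have the same order, and this order is at most $p^p$.*

By Theorem FS, this is the necessity part of Theorem B for odd $p$.

*Proof.* We may assume $P=\Omega_1(P)$, since passing to $\Omega_1(P)$ does not change $\mathcal E(P)$. By Proposition 5.1, we may assume that $P$ does not have maximal class.

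**Setup.** Let $Z=\Omega_1(Z(P))$, choose a normal subgroup $W\cong C_p^2$, and put $M=C_P(W)$, of index $p$. By (1), the given member of order $p^3$ is $\langle x,W\rangle$ for some $x\notin M$. Then $C=C_M(x)$ is cyclic and $C_P(x)=\langle x\rangle\times C$. By (F4), $|C|\ge p^2$.

If $U\trianglelefteq P$ has exponent $p$ and $x\notin U$, then $C_U(x)=Z$. For such $U$, (F4) gives
$$\langle x\rangle U\text{ has maximal class, and }|U|\le p^p.\tag{6}$$

Choose $R\trianglelefteq P$ of exponent $p$, maximal subject to $W\le R\le M$. Take a $P$-chief series
$$1=R_0<R_1=Z<R_2=W<\dots<R_d=R.$$
By (6), $d\le p$. Since $|C_{R/R_j}(x)|\le|C_R(x)|=p$, the element $x$ acts nontrivially on each $R_{j+1}/R_{j-1}$. Consequently the $R_j$ are the only $x$-invariant subgroups of $R$.

For $1\le j<d$, let $\beta_j:P\to\mathbb F_p$ be the homomorphism with kernel $C_P(R_{j+1}/R_{j-1})$ and $\beta_j(x)=1$. If $\beta_j(g)\neq0$, then $g$ fixes no element of $R_{j+1}\setminus R_j$. Hence
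$$|C_R(g)|\le p^{1+\#\{j\,:\,\beta_j(g)=0\}}.\tag{7}$$

Every $\beta_j$ vanishes on $C$. This is clear for $j=1$. If it holds for $j-1$, the three subgroups lemma gives $[R_{j+1},C,\langle x\rangle]\le R_{j-2}$, whence $[R_{j+1},C]\le R_{j-1}$.

**Step 1: $d=p$.** Suppose $d<p$. Since $W\le Z(M)$, we have $R\le Z_{p-2}(M)$. So $\Omega_1(M)=R$ by Lemma 6.1.

Put $U=\langle x\rangle R$. This is a proper subgroup, as $C\not\le U$. By (5), there is a subgroup $K=\Omega_1(K)$ containing $U$ with index $p$. Write $K\cap M=\langle g\rangle R$; then $g^p\ne1$. By (F2), $K$ has class at least $p$. Thus $d=p-1$, and $K$ has maximal class and order $p^{p+1}$. Applying (F2) to $K/Z$ gives $g^p\in Z$.

Let $c\in C$ have order $p^2$. If $\langle g\rangle R=\langle c\rangle R$, then $K=\langle x,c\rangle$, because $R=\Phi(K)$. This is impossible, since $K$ is nonabelian.

The group $N_M(U)$ acts on the coset $xR$, and the stabilizer of $x$ is $C$. So $|N_M(U):CR|\le p$. Hence $g$ normalizes the cyclic group $CR/R$, and $T=\langle c,g\rangle R$ has $T/R\cong C_p^2$.

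Now $|T|=p^{p+1}$ and $W\le Z(T)$, so $T$ has class less than $p$. By (F2), the $p$th power map is a homomorphism on $T$. Its kernel is $R$ and its image lies in $Z$. This contradicts $|T:R|=p^2$.

**Step 2: the centralizer of $x$ modulo $R$.** Put $Q=\langle x\rangle R$. The $R$-conjugacy class of $x$ is $xR_{p-1}$.

Suppose $g\in P$ fixes the coset $xR$ under conjugation. If $g$ permuted the $p$ cosets of $R_{p-1}$ in $xR$ transitively, then $Q$ would have exponent $p$, contrary to (F4). So $x^g$ is $R$-conjugate to $x$. Hence
$$C_{P/R}(xR)=\langle x\rangle CR/R.\tag{8}$$

From now on, $Y$ is any member of $\mathcal E(P)$ of order at least $p^5$. For $y\in Y\setminus M$, the group $Y_0=C_{Y\cap M}(y)$ has order $|Y|/p^2$.

**Step 3: the case where $p\ge5$ and $P/R$ is abelian.** By (8), $P=QC$. As $P=\Omega_1(P)$, the quotient $P/R$ is elementary abelian, so $|M:R|=p$.

The $\beta_j$ are determined by their restrictions to $Q$. Both $\beta_1$ and $\beta_{p-1}$ vanish on $R$, so they are equal. By (F5) applied to $Q$, we have $\beta_2=\dots=\beta_{p-2}$.

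For $y\in Y\setminus M$ we have $|C_R(y)|\ge|Y_0|/p\ge p^2$. So (7) forces $\beta_2(y)=0$. Thus $Y\le G:=\ker\beta_2$.

The group $G$ has order $p^{p+1}$ and $R_3\le Z_2(G)$, so its class is less than $p$. By (F2) and (6), $\langle x\rangle\Omega_1(G)$ has maximal class. It contains every $Y$, and Proposition 5.1 finishes this case.

**Step 4: the case where $p\ge5$ and $P/R$ is nonabelian.** We show that $|Y|=p^5$.

The abelian subgroup (8) is proper, hence proper in its normalizer. So $x$ is conjugate to some $xcr$ with $c\in C\setminus Z$ and $r\in R$. Applying $\beta_j$ gives $\beta_j(r)=0$ for all $j$.

By (7), the $R$-class of $xc$ is $xcR_{p-1}$. Its elements have order greater than $p$, so $r\notin R_{p-1}$. Thus $R$ is the normal closure of $r$, and *every $\beta_j$ vanishes on $CR$.*

Put $M^*=\ker\beta_1\cap\ker\beta_3$, which contains $CR$. Then $R_4\le Z_2(M^*)$, so $R\le Z_{p-2}(M^*)$. Lemma 6.1 gives $\Omega_1(M^*)=R$.

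Fix $y\in Y\setminus M$. We claim that, for some $v\in P$, the coset $[y,v]R$ is a nontrivial element of $Z(P/R)\cap M^*/R$.

- Suppose $M^*/R$ is cyclic. Then $(P/R)'$ is cyclic, so $P/R$ has exponent $p$ by (F2). Thus $P/R$ is extraspecial of order $p^3$ with center $M^*/R$, and the claim follows.
- Otherwise, (F3) gives $T\trianglelefteq P$ with $R<T\le M^*$ and $T/R\cong C_p^2$. The class of $T$ is less than $p$. By (F2), the $p$th power map embeds $T/R$ in $R$, equivariantly for $P$. Its image is $x$-invariant of order $p^2$, so it is $W$. Since $[W,y]=Z$, the claim follows.

By (8), $[y,v]\in CR\setminus R$, so $[y,v]^p\ne1$. By (F2), the group $K=\langle y,y^v\rangle=\langle y,[y,v]\rangle$ has class at least $p$. Moreover $K'\le R$, and $\beta_j(K)=0$ whenever $\beta_j(y)=0$.

Suppose $\beta_j(y)=0$ for two nonconsecutive indices $j$. Deleting those two terms $R_j$ leaves a series of $R$ of length $p-2$ whose factors are centralized by $K$. Then $\gamma_p(K)=1$, a contradiction.

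So at most two of the $\beta_j(y)$ vanish, and $|C_R(y)|\le p^3$ by (7). Since $Y_0\cap M^*\le C_R(y)$ and $|M:M^*|\le p$, we obtain $|Y|\le p^6$. As $Y$ is extraspecial, $|Y|=p^5$.

**Step 5: the case $p=3$.** We show that $Y$ cannot exist.

Here $R\cong C_3^3$. Put $L=C_P(R)$, so that $\Omega_1(L)=R$ by Lemma 6.1. The group $P/L$ embeds in the unitriangular group $U_3(\mathbb F_3)$, and its abelian subgroup $YL/L$ has order at most $9$. Since $Y\cap L\le R$, we get $R\le Y$ and $|YL/L|=9$.

We have $[R,Y]\le Z$ but $[R,x]\not\le Z$, so $P/L\cong U_3(\mathbb F_3)$. Choose $u\in(Y\cap M)\setminus R$. It centralizes $W$ and $R/Z$, so $\langle u\rangle L=P'L$.

For $a\in Y$ and $l\in L$ with $[l,a]\in R$, direct expansion gives
$$(al)^3=l^3[l,a,a].\tag{9}$$

By the maximality of $R$, the subgroup $\langle u\rangle R$ is not normal in $P$. So it differs from $\Omega_1(\langle u\rangle L)$. By (5), it is normalized by an element of order $3$ of the form $uc$ with $c\in L\setminus R$. Then $[c,u]\in\langle u\rangle R\cap L=R$, and (9) gives
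$$[c,u,u]=c^{-3}=:\zeta\in Z\setminus\{1\}.\tag{10}$$

Let $L_2/R$ be a maximal normal elementary abelian subgroup of $L/R$. By (F2), cubing embeds $L_2/R$ in $R$, equivariantly for $L$. Hence $L_2/R$ is central in $L/R$. It is therefore also maximal among the normal subgroups of exponent $3$, and Lemma 6.1 gives $L_2/R=\Omega_1(L/R)$. So $L_2\trianglelefteq P$, and the embedding is $P$-equivariant. It maps $\langle c\rangle R/R$ onto $Z$. In particular, $[c,P]\le R$.

Suppose $L/R$ is cyclic. Then $L$ is abelian, so $P'L$ centralizes $\langle c\rangle R/W$, a group of order $9$. Thus $[c,u]\in W$, contradicting (10).

Hence $|L_2/R|\ge9$, and the $x$-invariant image of $L_2/R$ contains $W$. Choose $v\in L_2$ with $v^3\in W\setminus Z$. For any $y\in Y\setminus M$, the element $l=[y,v]$ satisfies $l^3=[y,v^3]\in Z\setminus\{1\}$. So $l\in c^{\pm1}R$, and (9) gives
$$1=(y^v)^3=(yl)^3=(c^3[c,y,y])^{\pm1}.$$
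Thus $\theta(a)=[c,a,a]$ takes the value $\zeta$ at $u$ and at every element of $Y\setminus M$.

The map $(a,b)\mapsto[c,a,b]$ is bimultiplicative from $Y\times Y$ to $Z$. Therefore
$$\zeta^2=\theta(yu)\,\theta(yu^{-1})=\theta(y)^2\theta(u)^2=\zeta^4,$$
a contradiction. ∎

The set $\{0\}$ is realized by the extraspecial group of order $p^3$ and exponent $p$. The remaining existence statements in Theorem B are cases of Theorem C, which we prove next.

## 7. Constructions

Let $G$ be a $p$-group with a central subgroup $Z$ of order $p$, and put $\bar G=G/Z$. Commutation defines an alternating form on each elementary abelian subgroup of $\bar G$. Call such a subgroup *good* if it is self-centralizing in $\bar G$ and its form is nondegenerate. Put
$$P=G\circ C_{p^2},$$
the central product over $Z$.

**Lemma 7.1.** *If $\bar G$ has a good subgroup of rank $2n>0$, then $n-1\in I(P)$.*

*Proof.* Lift a symplectic basis to $G$, and multiply the lifts by elements of $C_{p^2}$ so that they have order $p$. They generate an extraspecial group $E$ of order $p^{2n+1}$. It has exponent $p$ if $p$ is odd, and is isomorphic to $E_n$ if $p=2$. Moreover $C_P(E)=C_{p^2}$. Apply Theorem FS or Corollary 3.2. ∎

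We write $V^B$ for the fixed subspace of $B$.

**Lemma 7.2.** *Let $\bar G=V\rtimes A$ with $V$ and $A$ elementary abelian. Let $B\le A$ satisfy $C_A(V^B)=B$, and let $\tilde B$ be a complement to $V$ in $VB$. If commutation pairs $\tilde B$ perfectly with the radical of $V^B$, then $\tilde B\times V^B$ is good.*

*Proof.* The centralizer of $V^B$ in $\bar G$ is $VB=V\tilde B$. Within it, the centralizer of $\tilde B$ is $V^B\tilde B$.

Suppose $\tilde bv$ lies in the radical of $\tilde B\times V^B$. Pairing with $\operatorname{rad}V^B$ gives $\tilde b=1$. Then $v\in\operatorname{rad}V^B$, and pairing with $\tilde B$ shows that $v$ is trivial. ∎

For odd $p$, suppose $A$ acts on a symplectic $\mathbb F_p$-space $(V,\omega)$, preserving $\omega$. Let $H=V\times\mathbb F_p$, with product
$$(v,s)(v',s')=(v+v',\,s+s'+\tfrac12\omega(v,v')).$$
This group has exponent $p$. We take $G=H\rtimes A$. A cocycle $\delta:B\to V$ gives a complement $\tilde B=\{\delta(b)b:b\in B\}$, whose pairing with $v\in V^B$ is $\omega(\delta(b),v)$.

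### Proof of Theorem C

As in [FS], the building blocks are regular unipotent symplectic transformations. The new ingredient is to couple them by transvections.

Write each gap $i_j-i_{j-1}$ as a sum of as few integers in $[1,(p-3)/2]$ as possible. Index the summands by a set $\Lambda_j$ and call them $m_\lambda-1$. Thus $4\le2m_\lambda\le p-1$. Put
$$\Lambda=\bigsqcup_j\Lambda_j,\qquad m_0=i_0+1-|\Lambda|\ge0.$$
Write $\lambda\to\mu$ if $\lambda\ne\mu$, $\lambda\in\Lambda_j$ and $\mu\in\Lambda_{j'}$ with $j\le j'$. The subsets of $\Lambda$ closed under arrows are exactly
$$S_j=\Lambda_{j+1}\cup\dots\cup\Lambda_k\qquad(0\le j\le k).$$

Put $U_\lambda=\mathbb F_p[\xi]/(\xi^{2m_\lambda+1})$ and $V_\lambda=\xi U_\lambda$. Multiplication by $1+\xi$ acts on $V_\lambda$ as a single unipotent Jordan block of even size, so it preserves a symplectic form on $V_\lambda$. Its fixed line is spanned by $w_\lambda=\xi^{2m_\lambda}$, and $w_\lambda^\perp=\xi V_\lambda$. Hence $1+\xi^{2m_\lambda-1}$ acts on $V_\lambda$ as a symplectic transvection. Both units have order $p$ in $U_\lambda$.

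Let $A$ be elementary abelian with basis $(a_\lambda)_{\lambda\in\Lambda}$ and coordinate functions $c_\lambda$. Let $a_\lambda$ act

- on $U_\lambda$ by $1+\xi$;
- on $U_\mu$ by $1+\xi^{2m_\mu-1}$ if $\lambda\to\mu$;
- trivially on all other $U_\mu$.

Each $a\in A$ then acts on $U_\lambda$ by a unit congruent to $1+c_\lambda(a)\xi$ modulo $\xi^2$. Let $V$ be the orthogonal sum of the $V_\lambda$ and a trivial symplectic module $V_0$ of dimension $2m_0$. Form $G$ and $P$ as above.

*Each $i_j$ lies in $I(P)$.* Put $B=\langle a_\lambda:\lambda\in S_j\rangle$. Then
$$V^B=\langle w_\lambda:\lambda\in S_j\rangle\oplus V_0\oplus\bigoplus_{\lambda\notin S_j}V_\lambda.$$
The first summand is the radical, and $C_A(V^B)=B$. The cocycle
$$\delta(b)=\sum_{\lambda\in S_j}(b-1)1_{U_\lambda}$$
takes values in $V$, and $\omega(\delta(b),w_\lambda)$ is a fixed nonzero multiple of $c_\lambda(b)$ for $\lambda\in S_j$. Lemma 7.2 gives a good subgroup of rank
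$$\dim B+\dim V^B=2\Big(m_0+|\Lambda|+\sum_{\lambda\notin S_j}(m_\lambda-1)\Big)=2(i_j+1).\tag{11}$$
By Lemma 7.1, $i_j\in I(P)$.

*There are no other degrees.* Let $X\in\mathcal E(P)$. Let $\bar X$ be its image in $P/C_{p^2}=V\rtimes A$, and let $B$ be its image in $A$. Since $\bar X$ is abelian and $H$ has exponent $p$, (1) gives $\bar X\cap V=V^B$. The form on $\bar X$ is nondegenerate, so $\dim\operatorname{rad}V^B\le\dim B$.

Put
$$S'=\{\lambda:c_\lambda(B)\ne0\}\ \subseteq\ S=\{\lambda:[V_\lambda,B]\ne0\}.$$
For $\lambda\in S$, the nonzero $\mathbb F_p[\xi]$-submodule $[V_\lambda,B]$ contains $w_\lambda$. So $w_\lambda\in V^B\cap[V,B]=\operatorname{rad}V^B$. Therefore
$$|S|\le\dim\operatorname{rad}V^B\le\dim B\le|S'|\le|S|.$$
It follows that $B=\langle a_\lambda:\lambda\in S\rangle$, and hence that $S$ is closed under arrows. So $S=S_j$ for some $j$, and (11) gives $|X|=p^{2i_j+3}$. Theorem FS completes the proof. ∎

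### Proof of Theorem D

In a central product over $Z$, products of good subgroups are good. By Lemma 7.1, it suffices to find one $G$ with good subgroups of ranks $6$ and $16$ for $p=3$, and one with good subgroups of ranks $8$ and $14$ for $p=2$. We then take the central product of $k$ copies of $G$.

*The prime $3$.* Let $U=\mathbb F_3[x_1,x_2,x_3]/(x_1^3,x_2^3,x_3^2)$, with maximal ideal $\mathfrak m$ and involution $x_i^*=-x_i$. On the $16$-dimensional space $V=\mathfrak m/\mathfrak m^5$, let $\omega(u,v)$ be the coefficient of $x_1^2x_2^2x_3$ in $uv^*$. This form is nondegenerate, and it is alternating because that monomial has odd degree.

The units $(1+x_i)/(1-x_i)$ generate a group $A\cong C_3^3$, which acts faithfully on $V$ and preserves $\omega$. So $V$ is good.

The space $V^A=[V,A]^\perp=\mathfrak m^4/\mathfrak m^5$ is totally isotropic and dual to $\mathfrak m/\mathfrak m^2$. Lemma 7.2, with $B=A$ and $\delta(a)=a-1$, gives a good subgroup of rank $6$.

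*The prime $2$.* Let $A=C_2^4$. Let $\Gamma$ be the group of order $2^{17}$ generated by a central involution $z$ and involutions $e_a$ for $a\in A$, with $[e_a,e_b]=z$ for $a\ne b$. Let $A$ permute the $e_a$ regularly. Let $\Gamma_0$ be the subgroup of words of even length in the $e_a$.

The product $\pi$ of all sixteen $e_a$ is a central involution of $\Gamma_0\rtimes A$. Put $G=(\Gamma_0\rtimes A)/\langle\pi\rangle$ and $Z=\langle z\rangle$. Then $\bar G=V\rtimes A$, where $V$ is the space of even subsets of $A$ modulo complementation. It has dimension $14$ and carries the nondegenerate form $|S\cap T|\bmod2$. Since $A$ acts faithfully, $V$ is good.

The nonzero elements of $V^A$ are represented by the subgroups $S$ of index $2$ in $A$. So $V^A\cong\operatorname{Hom}(A,\mathbb F_2)$ is totally isotropic.

An element $a\in S$ induces an even permutation of $S$, and hence centralizes $\prod_{b\in S}e_b$. The commutator pairing of $A$ with $V^A$ thus vanishes wherever the evaluation pairing vanishes. It is therefore zero or equal to the evaluation pairing.

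Replacing the complement $A$ by $e_1Ae_1=\{e_1e_aa:a\in A\}$ adds the evaluation pairing. So one of these two complements pairs perfectly with $V^A$. Lemma 7.2 gives a good subgroup of rank $8$. ∎
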